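\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\title{A short proof of nematic order in monomer-dimer models of Heilmann and Lieb with lateral attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider dimers on $\Z^d$, $d\ge2$, with chemical potential $\mu$ and an attraction of strength $b>0$ between parallel dimers lying side by side.
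For $d=2,3$, these are Models~II and~V of Heilmann--Lieb (1979).
He (2026) proved that their low-temperature phases are nematic when $-2(d-1)b<\mu<(4d-6)b$.
We give a short, self-contained proof of this theorem.
One inequality, obtained from the chessboard estimate with single-vertex blocks, controls both the defects and the long vacancy-free runs of dimers.
The clusters that arise in cluster swapping are then bounded by summing a geometric series, with no coarse-graining.
The proof also sharpens both estimates on the dimer densities.
\end{abstract}

\section{Introduction}

In a nematic liquid crystal, the molecules share a common direction while their positions have no long-range order.
To derive such a phase from a microscopic model, one must show that rotational symmetry is broken and that translational symmetry is not.
The second task can be the harder one, because positions may stay correlated over very long distances.
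On the lattice, both have been carried out for rods of variable~\cite{IVZ} and of large fixed~\cite{DG} length, and Hadas--Peled~\cite{HP} settled the related problem of columnar order for $2\times2$ squares.

Heilmann--Lieb~\cite{HL} proposed five lattice models for liquid crystals in 1979 and proved orientational order in each by reflection positivity, leaving the question of translational order open.
For Model~I, nematic order was later proved by Jauslin--Lieb~\cite{JL} and, in a larger regime, by He~\cite{HeI}; Alberici~\cite{Al} had treated an anisotropic variant.
Model~III was recently shown to be columnar~\cite{HeIII}.
This paper concerns Models~II and~V, for which He~\cite{He} established nematic order, in every dimension $d\ge2$, under the condition $-2(d-1)b<\mu<(4d-6)b$.

The proof in~\cite{He}, the only one we know of, passes through several length scales.
It bounds the density of misaligned dimers by cutting contours into pieces and averaging over shifted grids of large cubes.
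It then constructs sealed boxes whose length is comparable to the one-dimensional correlation length $\ell_0$, and shows that they percolate in the strong sense of~\cite{HP}.
Finally, it compares two independent samples by the cluster swapping of Sheffield~\cite{Sh}.

We keep the last step and replace the others by a direct count on the original lattice.
After auxiliary variables are placed on the edges, the chessboard estimate with single-vertex blocks charges each defect its full energy.
The same application of the estimate gives a factor $(1+1/(2\ell_0))^{-1}$ for each vertex required to be covered by an aligned dimer (Proposition~\ref{prop:local}).
A path in a cluster consists of straight vacancy-free segments joined by islands of defects.
Summing over a segment gives a factor of order $\ell_0$, and summing over an island gives a factor much smaller than $1/\ell_0$, so the sum over paths converges.
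Apart from textbook facts on Gibbs measures, we quote only the chessboard estimate on a torus and a lemma on the connectivity of boundaries.

Several ingredients come from earlier work.
From~\cite{He} we take the shifted Hamiltonian, the comparison with a one-dimensional system, the counting of defects along lattice lines, and the key observation that a suitable swap preserves the energy.
Cluster swapping itself extends the disagreement method of van den Berg~\cite{vdB}.
The edge variables are those of Edwards--Sokal~\cite{ES}, whose compatibility with reflection positivity is known for the Potts model~\cite{CM,Bi}.
The transfer of chessboard bounds to all periodic Gibbs measures is an idea of Biskup--Koteck\'y~\cite{BK} and Hadas--Peled~\cite[Proposition~3.8]{HP}.
Contours joined by one-dimensional segments also underlie the expansion of Jauslin--Lieb~\cite{JL}.
We prove these ingredients in the forms that we need.
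Our contribution is to combine them in Proposition~\ref{prop:local} and in the count of Section~\ref{sec:small}.
The regime $\mu\ge(4d-6)b$ is not addressed here.

\paragraph{Model and main results}

Let $\V$ denote the set of edges of $\Z^d$, $d\ge2$, each located at its midpoint.
An edge is \textbf{$x_i$-oriented} if it is parallel to the $x_i$-axis.
A \textbf{configuration} is a set $\sigma\subset\V$ of pairwise disjoint edges, called \textbf{dimers}; we write $\sigma(e)=\ind{e\in\sigma}$ and denote the set of configurations by $\Omega$.
An edge is a \textbf{link} if its endpoints are covered by two parallel dimers perpendicular to it.
The model has formal Hamiltonian
\begin{equation}\label{eq:H}
H(\sigma)=-\mu|\sigma|-b\cdot\#\{\text{links of }\sigma\},
\end{equation}
and we study its Gibbs measures at inverse temperature $\beta$.
A Gibbs measure is \textbf{periodic} if it is invariant under a full-rank sublattice of $\Z^d$.
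Set
\begin{equation}
\ell_0:=e^{\frac12\beta[\mu+4(d-1)b]},\qquad
|y|_*:=\ell_0^{-1}|y_1|+\sum_{i=2}^d|y_i|\quad(y\in\R^d).
\end{equation}

\begin{theorem}[Nematic order]\label{thm:main}
Let $d\ge2$, $b>0$ and $-2(d-1)b<\mu<(4d-6)b$.
There are constants $\beta_0,C>0$ such that, for every $\beta\ge\beta_0$, exactly one Gibbs measure $\P_{x_1}$ has the following properties.
\begin{enumerate}
\item\label{it:inv} It is extremal and invariant under all translations of $\Z^d$.
\item\label{it:dens} If $e$ is $x_1$-oriented, then $0\le\frac12-\P_{x_1}(\sigma(e)=1)\le C\ell_0^{-1}$.
For every other edge $e$, we have $\P_{x_1}(\sigma(e)=1)\le Ce^{-\beta(4d-5)b}$.
\item\label{it:cov} If $f,g:\Omega\to[-1,1]$ are measurable and depend only on the edges in $A\subset\V$ and $B\subset\V$, respectively, then
\begin{equation}\label{eq:cov}
|\Cov_{\P_{x_1}}(f,g)|\le\sum_{u\in A}\sup_{v\in B}Ce^{-|u-v|_*/2}.
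\end{equation}
\end{enumerate}
With $\varphi(x_1,\dots,x_d):=(x_d,x_1,\dots,x_{d-1})$, the push-forwards $\P_{x_j}:=\varphi^{j-1}\P_{x_1}$ are Gibbs measures with the corresponding properties in the direction $x_j$.
The periodic Gibbs measures are exactly the convex combinations of $\P_{x_1},\dots,\P_{x_d}$.
\end{theorem}

This contains~\cite[Theorem~1.1]{He}.
There, the two error terms in Item~\ref{it:dens} are the larger quantities $O(e^{-\frac12\beta[\mu+2(d-1)b]})$ and $O(e^{-\beta(1-1/\mathfrak n)(4d-5)b})$, for a large constant $\mathfrak n$, and the rate $1/2$ in~\eqref{eq:cov} is an unspecified $c>0$.

\paragraph{Organization of the paper}

Section~\ref{sec:prelim} rewrites the Hamiltonian in terms of defects and introduces the edge variables.
Section~\ref{sec:local} proves the local estimate on which the rest depends.
Section~\ref{sec:orient} identifies the $d$ oriented phases and bounds the probability of holes in them.
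Section~\ref{sec:transl} proves uniqueness and decay of correlations in each phase, and Section~\ref{sec:micro} estimates the dimer densities.

\section{Preliminaries}\label{sec:prelim}

We fix $d,\mu,b$ as in Theorem~\ref{thm:main}.
The constants $C$ and $\beta_0$ depend only on these parameters and may increase from line to line.
We write $\P(f)$ for the expectation of $f$.

\subsection{Basic definitions}

\paragraph{Spins}

Given $\sigma\in\Omega$, put $s(v):=j$ if the vertex $v$ is covered by an $x_j$-oriented dimer.
If $v$ is not covered, put $s(v):=0$ and call $v$ a \textbf{vacancy}.
For $1\le j\le d$, let $n_j(v):=\ind{s(v)=j}$.
The spins of a second configuration $\sigma'$ are denoted by $s'$.

\paragraph{Droplets}

For sets of vertices, connectivity refers to the nearest-neighbor graph.
Two edges are \textbf{adjacent} if they lie on a common unit square, so each edge is adjacent to $6(d-1)$ others.
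Consequently, at most $(6d)^{2m}$ connected sets of $m$ edges contain a given edge.
For $K\subset\Z^d$, let $\partial K$ be the set of edges with exactly one endpoint in $K$.
A \textbf{droplet} is a finite, nonempty, connected set $K\subset\Z^d$ with connected complement.

\begin{lemma}\label{lem:droplets}
\begin{enumerate}[label=(\roman*)]
\item If $K$ and $\Z^d\setminus K$ are nonempty and connected, then $\partial K$ is connected.
\item A droplet with $|\partial K|=m$ lies in a cube of $m^d$ vertices.
At most $C^m$ such droplets contain the origin.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\cite[Lemma~1]{Ti}, if a minimal set of edges separating two vertices of a graph is split into two nonempty parts, then every family of cycles generating the cycle space has a member meeting both parts.
Applying this to $\partial K$ and the unit squares gives (i).

For (ii), the integers $t$ for which the hyperplane $\{x_i=t\}$ meets $K$ form an interval.
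Each of these hyperplanes contains an edge of $\partial K$, so the interval has at most $m$ elements.
If $0\in K$, then the connected set $\partial K$, which determines $K$, contains one of the first $m$ edges of the positive $x_1$-axis.
This leaves at most $m(6d)^{2m}$ possibilities.
\end{proof}

\subsection{The Hamiltonian and Gibbs measures}

A \textbf{slot} is a pair $(e,j)$, where $e=\{u,v\}$ is an edge, $1\le j\le d$, and $e$ is not $x_j$-oriented.
We call $j$ its \textbf{label}, and say that the slot is \textbf{broken} if $n_j(u)\ne n_j(v)$.
The indicator that $e$ is a link equals
\[
\sum_j n_j(u)n_j(v)=\frac12\sum_j\big(n_j(u)+n_j(v)-|n_j(u)-n_j(v)|\big),
\]
where $j$ ranges over the labels of the slots on $e$.
Each vertex meets $2(d-1)$ slots of each label.
Hence, up to an additive constant, \eqref{eq:H} equals
\begin{equation}\label{eq:defects}
a\cdot\#\{\text{vacancies}\}+\frac b2\cdot\#\{\text{broken slots}\},\qquad a:=\frac12[\mu+2(d-1)b]>0.
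\end{equation}
We work with~\eqref{eq:defects} from now on.
Vacancies and broken slots are called \textbf{defects}, and have \textbf{energy} $a$ and $b/2$, respectively.
For finite $S\subset\Z^d$, let $H_S$ be the total energy of the vacancies in $S$ and of the broken slots on edges with both endpoints in $S$.

Three energies will play a role:
\begin{equation}
E_1:=a+(d-1)b,\qquad E_2:=\min\{2a+(2d-3)b,\,E_3\},\qquad E_3:=(4d-5)b.
\end{equation}
Note that $\ell_0=e^{\beta E_1}>1$ and $E_2=E_3+\min\{\mu,0\}$.
Since $2(d-1)\le4d-6$, our assumptions give
\begin{equation}\label{eq:gap}
E_2-E_1=\tfrac12\big[(4d-6)b-|\mu|\big]>0.
\end{equation}

A probability measure on $\Omega$ is a \textbf{Gibbs measure} if, given the configuration outside any finite set $D\subset\V$, each compatible configuration has conditional probability proportional to $e^{-\beta h}$, where $h$ is the sum of those terms of~\eqref{eq:defects} that depend on $D$.
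For even $N\ge4$, let $\P_N$ be the Gibbs distribution of~\eqref{eq:defects} on the torus $\T_N:=(\Z/N\Z)^d$, and let $Z_N$ be its partition function.
We use three standard facts~\cite{FV,Ge}.
Weak limit points of $(\P_N)$ exist and are $\Z^d$-invariant Gibbs measures.
A Gibbs measure conditioned on a tail event of positive probability is a Gibbs measure.
A Gibbs measure with trivial tail is extremal.

\subsection{Reflection positivity and the chessboard estimate}

Let $\theta$ be a reflection of $\T_N$ in a pair of opposite coordinate hyperplanes that bisect edges; these hyperplanes cut $\T_N$ into two halves.
A random field $(Y_v)_{v\in\T_N}$ with law $\nu$ is \textbf{reflection-positive} if, for every such $\theta$, the form $(F,G)\mapsto\nu(F\cdot\theta G)$ is symmetric and positive semidefinite on real functions of the variables in one half.

\begin{theorem}[Chessboard estimate {\cite{FILS}, \cite[Theorem~10.11]{FV}}]\label{thm:chess}
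Let $(Y_v)$ be a translation-invariant, reflection-positive field on $\T_N$ with law $\nu$ and finitely many values.
For all $S\subset\T_N$ and nonnegative functions $(f_v)_{v\in S}$,
\[
\nu\Big(\prod_{v\in S}f_v(Y_v)\Big)\le\prod_{v\in S}\|f_v\|_N,
\qquad\text{where }\ \|f\|_N:=\nu\Big(\prod_{v\in\T_N}f(Y_v)\Big)^{1/N^d}.
\]
\end{theorem}

A broken slot involves two vertices, so a function of one vertex cannot detect it.
We therefore add variables on the slots.
Sample $\sigma$ from $\P_N$, \textbf{mark} every broken slot, and mark each other slot independently with probability $q:=e^{-\beta b/2}$.
We keep the notation $\P_N$ for the joint law.
A marked configuration in which all broken slots are marked has probability
\begin{equation}\label{eq:marked}
Z_N^{-1}\,e^{-\beta a\,\#\{\text{vacancies}\}}\,q^{\#\{\text{marked slots}\}}\,(1-q)^{\#\{\text{unmarked slots}\}}.
\end{equation}
Let $k(v)$ be the number of marked slots on the edges at $v$, and set $Y_v:=(s(v),k(v))$.
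This field is translation-invariant.

\begin{lemma}[Reflection positivity]\label{lem:RP}
The field $(Y_v)$ is reflection-positive under $\P_N$.
\end{lemma}

\begin{proof}
Fix $\theta$.
For each bisected edge $e$, record $\sigma(e)$, the marks on $e$ and, for each unmarked slot $(e,j)$, the common value of $n_j$ at the two endpoints.
Call this information $\xi$.
Given $\xi$, every remaining constraint and every remaining factor of~\eqref{eq:marked} involves only one half of the torus, and $\theta$ exchanges those of the two halves.
So the halves are conditionally independent, with mirror-image laws.
Thus $\P_N(F\cdot\theta G)=\P_N\big(\P_N(F\mid\xi)\,\P_N(G\mid\xi)\big)$, which is symmetric and positive semidefinite.
\end{proof}

\section{The one-dimensional system and a local estimate}\label{sec:local}

In this section, we prove the inequality from which all later probability bounds are derived.
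Put
\[
M:=2^{d^2+1},\qquad\lambda:=1+\frac1{2\ell_0}\in(1,\tfrac32).
\]

\begin{proposition}[Local estimate]\label{prop:local}
For every $\beta>0$, every periodic Gibbs measure $\P$ and all finite $S,R\subset\Z^d$,
\begin{equation}\label{eq:local}
\P\big(e^{\beta H_S}\ind{s=1\text{ on }R}\big)\le M^{|S|}\lambda^{-|R|}.
\end{equation}
\end{proposition}

\subsection{The estimate on the torus}

The factor $\lambda$ comes from a one-dimensional monomer-dimer system.

\begin{lemma}\label{lem:Z}
We have $Z_N\ge\lambda^{N^d}$.
\end{lemma}

\begin{proof}
Keep only the configurations in which all dimers are $x_1$-oriented.
In these, every broken slot has label $1$ and a vacant endpoint, so the energy is at most $E_1$ times the number of vacancies.
Under this bound, the $N^{d-1}$ lines parallel to the $x_1$-axis decouple, and
\[
Z_N\ge(\operatorname{tr}T^N)^{N^{d-1}},\qquad T:=\begin{pmatrix}0&1\\1&\ell_0^{-1}\end{pmatrix},
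\]
where the two states of the transfer matrix are an occupied and an empty edge.
Testing $T$ on the vector $(1,1)$ shows that its top eigenvalue is at least $\lambda$.
As $N$ is even, $\operatorname{tr}T^N\ge\lambda^N$.
\end{proof}

\begin{lemma}\label{lem:torus}
For all $S,R\subset\T_N$, we have $\P_N\big(e^{\beta H_S}\ind{s=1\text{ on }R}\big)\le M^{|S|}(2^{1/N}/\lambda)^{|R|}$.
\end{lemma}

\begin{proof}
Define
\[
f(Y_v):=\ind{s(v)=1},\qquad g(Y_v):=\exp\Big\{\beta a\ind{s(v)=0}+\frac{\beta b}4k(v)\Big\}.
\]
There are $2^{N^{d-1}}$ configurations with $s=1$ everywhere, all of energy zero.
Hence $\|f\|_N\le2^{1/N}/\lambda$ by Lemma~\ref{lem:Z}.

Each marked slot is counted at both of its endpoints, so multiplying~\eqref{eq:marked} by $\prod_{v\in\T_N}g(Y_v)$ cancels the factors for vacancies and marked slots.
What remains is at most $Z_N^{-1}\le1$.
A marked configuration is described by $d$ bits on each of the $dN^d$ edges, so $\|g\|_N\le2^{d^2}$.

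Since broken slots are marked, $e^{\beta H_S}\le\prod_{v\in S}g(Y_v)$.
Apply Theorem~\ref{thm:chess} with $g$ on $S$ and $f$ on $R\setminus S$.
This gives the bound $2^{d^2|S|}(2^{1/N}/\lambda)^{|R\setminus S|}$, and the lemma follows because $\lambda\le2$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:local}}

In this proof only, implicit constants may depend on $\beta$.
Identify $\Lambda:=\{1,\dots,N\}^d$ with $\T_N$, and let $D$ be the set of edges with both endpoints in $\{2,\dots,N-1\}^d$.
We claim that every configuration $\rho\subset D$ satisfies
\begin{equation}\label{eq:compare}
\P(\sigma\cap D=\rho)\le e^{O(N^{d-1})}\,\P_N(\sigma\cap D=\rho).
\end{equation}
Indeed, condition $\P$ on the edges not contained in $\Lambda$.
Both under this conditional measure and on the torus, $\rho$ has at least one extension (add no dimers) and at most $2^{O(N^{d-1})}$ extensions, each of energy $H_\Lambda(\rho)+O(N^{d-1})$.
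So both laws of $\sigma\cap D$ agree, up to factors $e^{O(N^{d-1})}$, with the law proportional to $e^{-\beta H_\Lambda(\rho)}$.
This proves~\eqref{eq:compare}.

Let $F$ be the bounded function on the left of~\eqref{eq:local}; we may assume that $S\cup R\neq\emptyset$.
Choose $p$ such that $\P$ is $p\Z^d$-invariant and the $p\Z^d$-translates of $S\cup R$ are disjoint.
Let $F_1,\dots,F_m$ be the translates of $F$ for which every edge meeting the translated set lies in $D$, so that $m\sim(N/p)^d$ as $N\to\infty$.
Put $\epsilon_N:=M^{|S|}(2^{1/N}/\lambda)^{|R|}$.
Energies are nonnegative, so Lemma~\ref{lem:torus}, applied to unions of translates of $S$ and $R$, gives $\P_N(\prod_{i\in J}F_i)\le\epsilon_N^{|J|}$ for every $J\subset\{1,\dots,m\}$.
For $t>0$, Jensen's inequality, \eqref{eq:compare} and expansion of the product now yield
\[
m\,\P\big(\log(1+tF)\big)\le\log\P\Big(\prod_{i=1}^m(1+tF_i)\Big)\le O(N^{d-1})+m\log(1+t\epsilon_N).
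\]
Divide by $mt$, let $N\to\infty$, and then let $t\downarrow0$.
This gives~\eqref{eq:local}.\qed

\section{Orientational symmetry breaking}\label{sec:orient}

In this section and the next, $\beta\ge\beta_0$ and $(\sigma,\sigma')$ has law $\Q:=\P\otimes\P'$, where $\P$ and $\P'$ are periodic Gibbs measures.
By Proposition~\ref{prop:local}, independence and Markov's inequality,
\begin{equation}\label{eq:pair}
\Q\big(H_S(\sigma)+H_S(\sigma')\ge h,\ s=s'=1\text{ on }R\big)\le M^{2|S|}e^{-\beta h}\lambda^{-2|R|}.
\end{equation}
From here on, the defects of $\sigma$ and those of $\sigma'$ are all counted, and are regarded as distinct.

\subsection{The $d$ phases}

Call an edge $\{u,v\}$ \textbf{good} if $s(u)=s(v)\ne0$ and $s'(u)=s'(v)\ne0$, and \textbf{bad} otherwise.
In one of the two configurations, a bad edge has either a vacant endpoint or two different nonzero spins.
In the second case it carries a broken slot.
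A vertex meets $2d$ edges, so the defects on a finite set $\gamma$ of bad edges and at their endpoints have total energy at least
\begin{equation}\label{eq:delta}
\delta|\gamma|,\qquad\text{where }\delta:=\min\{a/(2d),\,b/2\}.
\end{equation}

\begin{proposition}\label{prop:sea}
Almost surely, the graph of good edges has an infinite component $I$ such that every component of $\Z^d\setminus I$ is a droplet.
\end{proposition}

\begin{proof}
By~\eqref{eq:pair} and~\eqref{eq:delta}, a given finite set $\gamma$ consists of bad edges with probability at most $(M^4e^{-\beta\delta})^{|\gamma|}$.
For large $\beta_0$, Lemma~\ref{lem:droplets} and the Borel--Cantelli lemma show that, almost surely,
\begin{enumerate}[label=(\alph*)]
\item there is no infinite connected set of bad edges, and
\item only finitely many droplets $K\ni0$ have all edges of $\partial K$ bad.
\end{enumerate}
Suppose that all components of the graph of good edges were finite.
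The union of those meeting $[-n,n]^d$ would be finite and connected, with only bad edges in its boundary.
Adding the finite components of its complement would give a droplet with the same property.
Since $n$ is arbitrary, this contradicts (b).
So an infinite component $I$ exists.

Let $K$ be a component of $\Z^d\setminus I$.
Its complement is connected, because every other component has a neighbor in $I$.
The edges of $\partial K$ are bad, so $\partial K$ is finite by Lemma~\ref{lem:droplets}(i) and (a).
The exterior of a large cube is connected, contains no edge of $\partial K$ and meets $I$, so it is disjoint from $K$.
Hence $K$ is finite.
\end{proof}

For $1\le i\le d$, let $\Omega_i$ be the event that all components of $\{v:s(v)\ne i\}$ are finite.
It is a translation-invariant tail event.
We call a periodic Gibbs measure an \textbf{$x_i$-phase} if it gives $\Omega_i$ probability one.

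The spin $s$ is constant and nonzero on $I$, so Proposition~\ref{prop:sea} shows that $\sigma$ almost surely lies in exactly one $\Omega_i$.
Thus every periodic Gibbs measure is a convex combination of phases:
\begin{equation}\label{eq:decomp}
\P=\sum_{i:\,\P(\Omega_i)>0}\P(\Omega_i)\,\P(\,\cdot\mid\Omega_i).
\end{equation}
Applying this to a limit point of $(\P_N)$ and permuting the coordinates, we see that an $x_1$-phase exists.

\subsection{Rarity of holes in the $x_1$-phase}

Suppose now that $\P$ and $\P'$ are $x_1$-phases.
Then, almost surely, $I$ is the unique infinite component of $\{v:s(v)=s'(v)=1\}$.
We call the components of $\Z^d\setminus I$ \textbf{holes}, and those with at least two vertices \textbf{islands}.
A dimer is \textbf{misaligned} if it is not $x_1$-oriented.

The energy $\cE(K)$ of a hole $K$ is the total energy, in $\sigma$ and $\sigma'$, of the vacancies in $K$ and the broken slots on edges meeting $K$.
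No edge joins two different holes, so no defect is counted for two of them.

\begin{lemma}\label{lem:energy}
Every hole has energy at least $E_1$, and every island has energy at least $E_2$.
A hole that meets a misaligned dimer of $\sigma$ or $\sigma'$ has energy at least $E_3$.
\end{lemma}

\begin{proof}
Let $u$ be a vertex of a hole $K$, and suppose that, in one of the configurations, $n_j(u)$ differs from the value of $n_j$ on $I$.
Take any of the $d-1$ lattice lines through $u$ that are not parallel to the $x_j$-axis.
Follow it from $u$ in either direction until it first leaves $K$, and hence enters $I$.
On each side we cross a broken slot of label $j$.
So this line and this label contribute at least $b$ to $\cE(K)$.
Contributions of different lines or different labels add up.

In particular, if $(s,s')\ne(1,1)$ at a vertex of $K$, then label $1$ contributes at least $(d-1)b$.
If this holds at two vertices of $K$, then label $1$ contributes at least $(2d-3)b$, since two vertices share at most one line.

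Suppose that $K$ meets an $x_j$-oriented dimer with $j\ne1$.
Both of its endpoints lie in $K$, and they lie on $2(d-1)$ lines not parallel to the dimer.
Adding the contributions of the labels $1$ and $j$ gives $\cE(K)\ge(2d-3)b+2(d-1)b=E_3$.

Otherwise, every vertex of $K$ with a neighbor in $I$ is a vacancy of $\sigma$ or $\sigma'$.
There is at least one such vertex, so $\cE(K)\ge a+(d-1)b=E_1$.
An island has at least two, namely its lexicographically first and last vertices, so then $\cE(K)\ge2a+(2d-3)b\ge E_2$.
Since $E_1<E_2\le E_3$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:holes}
There are translation-invariant weights $w(K)\ge0$ on droplets, with
\begin{equation}\label{eq:wsum}
\sum_{K\ni0}|K|\,e^{d|\partial K|}\,w(K)\le C,
\end{equation}
such that, for all $E\le E_3$, distinct droplets $K_1,\dots,K_n$ $(n\ge0)$ and finite $R\subset\Z^d$,
\begin{equation}\label{eq:holes}
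\Q\big(\text{each $K_i$ is a hole with }\cE(K_i)\ge E,\ s=s'=1\text{ on }R\big)\le\lambda^{-2|R|}\prod_{i=1}^ne^{-\beta E}w(K_i).
\end{equation}
\end{proposition}

\begin{proof}
Let $m_0:=\lceil E_3/\delta\rceil$.
For a droplet $K$ with $|\partial K|=m$, let $S_K$ consist of the endpoints of the edges of $\partial K$, together with all of $K$ if $m\le m_0$.
Lemma~\ref{lem:droplets}(ii) gives $|S_K|\le2m+m_0^d$.
Define
\[
w(K):=M^{2(2m+m_0^d)}e^{-\beta\delta(m-m_0)_+}.
\]
By the same lemma, the sum in~\eqref{eq:wsum} is at most $\sum_{m\ge1}C^me^{-\beta\delta(m-m_0)_+}$, which is bounded uniformly in $\beta\ge\beta_0$ if $\beta_0$ is large.

Let $K$ be a hole with $\cE(K)\ge E$.
We claim that the defects counted both in $\cE(K)$ and in $H_{S_K}(\sigma)+H_{S_K}(\sigma')$ have energy at least $E+\delta(m-m_0)_+$.
If $m\le m_0$, these are all the defects counted in $\cE(K)$.
If $m>m_0$, note that the edges of $\partial K$ are bad and that their vacant endpoints lie in $K$.
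So~\eqref{eq:delta} gives energy at least $\delta m\ge E+\delta(m-m_0)$, which proves the claim.

Different holes share no defects.
Hence~\eqref{eq:holes} follows from~\eqref{eq:pair} with $S:=\bigcup_iS_{K_i}$ and $h:=\sum_i[E+\delta(|\partial K_i|-m_0)_+]$.
\end{proof}

\section{Absence of translational symmetry breaking}\label{sec:transl}

In this section, we show that each orientation has only one phase.

\begin{proposition}\label{prop:unique}
There is exactly one $x_1$-phase, $\P_{x_1}$.
It satisfies Items~\ref{it:inv} and~\ref{it:cov} of Theorem~\ref{thm:main}.
\end{proposition}

\subsection{Cluster swapping}

We use a variant of the clusters in~\cite[Section~5.1]{He}.
Call an edge $e=\{u,v\}$ \textbf{open} if
\[
\sigma(e)\ne\sigma'(e),\qquad\text{or}\qquad s(u)\ne s'(u)\ \text{ and }\ s(v)\ne s'(v).
\]
The \textbf{cluster} of a vertex is the set of vertices joined to it by open paths, including the vertex itself.

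\begin{lemma}[Cluster swapping]\label{lem:swap}
Suppose that all clusters are $\Q$-almost surely finite.
Then $\P=\P'$.
Moreover, let $f,g$ be as in Item~\ref{it:cov} of Theorem~\ref{thm:main}, with $A$ finite, and choose an endpoint $\bar u$ of each edge $u\in A$.
Then
\[
|\Cov_\P(f,g)|\le2\sum_{u\in A}\Q(\text{the cluster of $\bar u$ meets an edge of }B).
\]
\end{lemma}

\begin{proof}
Let $W$ be the union of the clusters of the vertices $\bar u$.
Let $\Phi$ exchange the values of $\sigma$ and $\sigma'$ on all edges that meet $W$.
The edges of $\partial W$ are not open, so $\sigma=\sigma'$ on them.
Thus $\Phi$ exchanges the two configurations on all edges at a vertex of $W$, and changes nothing on the edges at any other vertex.
It follows that $\Phi$ produces two valid configurations, and that it exchanges $s$ and $s'$ on $W$ and fixes them elsewhere.
The set of open edges is therefore unchanged.
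So is $W$, and $\Phi$ is an involution.

Next, $\Phi$ preserves the sum over the two configurations of each term of~\eqref{eq:defects}.
This is clear except for slots on an edge $\{y,z\}$ with $y\in W$ and $z\notin W$.
Such an edge is not open, so $s(y)=s'(y)$ or $s(z)=s'(z)$.
In the first case, the spins at $y$ and $z$ do not change.
In the second, the pairs $(s(y),s(z))$ and $(s'(y),s'(z))$ are exchanged.
In both cases the sum is preserved.

For each finite $W_0$, the map $\Phi$ is thus an energy-preserving involution of the event $\{W=W_0\}$ that alters only the edges meeting $W_0$.
Conditioning both configurations on all other edges and using the Gibbs property, we find that $\Phi$ preserves the restriction of $\Q$ to this event.
Summing over $W_0$ shows that $\Phi$ preserves $\Q$.

Since $\Phi$ exchanges $f(\sigma)$ and $f(\sigma')$, we get $\P(f)=\P'(f)$.
As $A$ and $f$ are arbitrary, $\P=\P'$.
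Finally,
\[
\Cov_\P(f,g)=\Q\big([f(\sigma)-f(\sigma')]\,g(\sigma)\big).
\]
On the $\Phi$-invariant event that no edge of $B$ meets $W$, the integrand changes sign under $\Phi$, so this event contributes zero.
Elsewhere the integrand is at most $2$ in absolute value, and a union bound finishes the proof.
\end{proof}

\subsection{The clusters are small}\label{sec:small}

\begin{proposition}\label{prop:small}
If $\P$ and $\P'$ are $x_1$-phases, then, for all $z\in\Z^d$ and $r\in\R$,
\[
\Q\big(\text{the cluster of $z$ contains a vertex $y$ with }|y-z|_*\ge r\big)\le12\,e^{-r/2}.
\]
\end{proposition}

We first describe open paths between islands.

\begin{lemma}\label{lem:straight}
Consider a self-avoiding open path, no edge of which has both endpoints in the same island.
It is a straight segment parallel to the $x_1$-axis, and $s=s'=1$ at its interior vertices.
\end{lemma}

\begin{proof}
Every edge $e$ of the path has an endpoint in $I$, since otherwise both endpoints would lie in one island.
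At that endpoint, $s=s'=1$.
As $e$ is open, it must be a dimer of exactly one configuration, and hence it is $x_1$-oriented.
Two consecutive edges cannot be dimers of the same configuration.
So each interior vertex is covered by an $x_1$-oriented dimer in both $\sigma$ and $\sigma'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
On the event in question, take a self-avoiding open path from $u^0:=z$, stopped at its first vertex $y$ with $|y-z|_*\ge r$.
Let $K_1$ be the first island that it visits, and let $v^0$ and $u^1$ be its first and last vertices in $K_1$.
Let $K_2$ be the first island visited after $u^1$, let $v^1$ and $u^2$ be the first and last of the vertices after $u^1$ that lie in $K_2$, and so on.
If this produces $n\ge0$ islands, put $v^n:=y$.
Lemma~\ref{lem:straight} applies to the part of the path from $u^i$ to $v^i$ for each $0\le i\le n$.
We obtain a \textbf{chain}, by which we mean a sequence $(u^0,v^0,K_1,u^1,v^1,\dots,K_n,u^n,v^n)$ with $u^0=z$ and the following properties.
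\begin{enumerate}[label=(\alph*)]
\item The $K_i$ are distinct droplets, and $v^{i-1},u^i\in K_i$.
\item The segments $[u^i,v^i]$ are parallel to the $x_1$-axis and have disjoint interiors. We denote their lengths by $k_i\ge0$.
\item On one of the two rays from $u^n$ parallel to the $x_1$-axis (including $u^n$ itself), $v^n$ is the first vertex with $|v^n-z|_*\ge r$.
\end{enumerate}
In addition, the chain \textbf{occurs}: each $K_i$ is an island, and $s=s'=1$ on the set $R$ of interior vertices of the segments.

Fix a chain.
By Lemma~\ref{lem:energy} and Proposition~\ref{prop:holes}, it occurs with probability at most
\begin{equation}\label{eq:chain}
\prod_{i=0}^n\lambda^{-2(k_i-1)_+}\prod_{i=1}^ne^{-\beta E_2}w(K_i).
\end{equation}
The triangle inequality and Lemma~\ref{lem:droplets}(ii) give
\[
r\le\ell_0^{-1}\sum_{i=0}^nk_i+d\sum_{i=1}^n|\partial K_i|.
\]
Also, $\log(1+t)\ge3t/4$ on $[0,1/2]$, so $\lambda^2\ge e^{3/(4\ell_0)}$, and therefore $\lambda^{-2(k-1)_+}e^{k/(2\ell_0)}\le3e^{-k/(4\ell_0)}$ for all $k\ge0$.
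Hence~\eqref{eq:chain} is at most
\[
e^{-r/2}\prod_{i=0}^n3e^{-k_i/(4\ell_0)}\prod_{i=1}^ne^{-\beta E_2}e^{d|\partial K_i|}w(K_i).
\]

We sum this bound over all chains, starting from the far end.
Given $u^n$, property (c) leaves at most two choices of $v^n$, which contribute a factor of at most $6$.
Given $v^{i-1}$, the sum over $K_i\ni v^{i-1}$ and $u^i\in K_i$ contributes at most $Ce^{-\beta E_2}$, by~\eqref{eq:wsum}.
Given $u^{i-1}$, the sum over $v^{i-1}$ contributes at most $6\sum_{k\ge0}e^{-k/(4\ell_0)}\le30\ell_0$.
The probability that some chain occurs is therefore at most
\[
6e^{-r/2}\sum_{n\ge0}\big(C\ell_0e^{-\beta E_2}\big)^n
=6e^{-r/2}\sum_{n\ge0}\big(Ce^{-\beta(E_2-E_1)}\big)^n.
\]
By~\eqref{eq:gap}, the ratio of this series is at most $1/2$ once $\beta_0$ is large.
\end{proof}

\subsection{Deduction of Proposition~\ref{prop:unique}}

An $x_1$-phase exists by Section~\ref{sec:orient}.
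For any two $x_1$-phases, all clusters are almost surely finite by Proposition~\ref{prop:small}, so the two phases coincide by Lemma~\ref{lem:swap}.
Every translate of $\P_{x_1}$ is again an $x_1$-phase, so $\P_{x_1}$ is $\Z^d$-invariant.

If the cluster of an endpoint $\bar u$ of $u$ meets an edge of $B$, then it contains a vertex $y$ with $|y-\bar u|_*\ge\inf_{v\in B}|u-v|_*-1$.
Lemma~\ref{lem:swap} and Proposition~\ref{prop:small} thus give~\eqref{eq:cov} for finite $A$.
For infinite $A$, apply this to the conditional expectations of $f$ given the edges in finite sets increasing to $A$; these converge to $f$ in $L^1$.

Lastly, let $g$ be the indicator of a tail event.
In~\eqref{eq:cov} we may take $B$ to be the set of edges outside an arbitrarily large ball, so $g$ is uncorrelated with every function of finitely many edges.
Hence $g$ is almost surely constant, and $\P_{x_1}$ is extremal.\qed

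\section{Microscopic characterizations of nematic order}\label{sec:micro}

In this section, we estimate the dimer densities and assemble the main theorem.

\begin{proposition}\label{prop:dens}
The measure $\P_{x_1}$ satisfies Item~\ref{it:dens} of Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
Take $\Q=\P_{x_1}\otimes\P_{x_1}$.
If $s(0)\ne1$, then the origin lies in a hole.
By Lemma~\ref{lem:energy}, this hole has energy at least $E_1$, and at least $E_3$ if $s(0)\ge2$.
Summing~\eqref{eq:holes} over $K_1\ni0$, with $n=1$ and $R=\emptyset$, and using~\eqref{eq:wsum}, we obtain
\[
\P_{x_1}(s(0)\ne1)\le Ce^{-\beta E_1}=C\ell_0^{-1},\qquad
\P_{x_1}(s(0)\ge2)\le Ce^{-\beta(4d-5)b}.
\]
By translation invariance, $\P_{x_1}(\sigma(e)=1)=\frac12\P_{x_1}(s(0)=j)$ for every $x_j$-oriented edge $e$.
The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:unique} and~\ref{prop:dens}, $\P_{x_1}$ satisfies Items~\ref{it:inv}--\ref{it:cov}.
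The model is invariant under $\varphi$, so $\P_{x_j}=\varphi^{j-1}\P_{x_1}$ is the only $x_j$-phase and has the corresponding properties.
By~\eqref{eq:decomp}, every periodic Gibbs measure is a convex combination of the $\P_{x_j}$, and the converse is clear.
In particular, a Gibbs measure satisfying Item~\ref{it:inv} is one of the $\P_{x_j}$.
For large $\beta_0$, only $\P_{x_1}$ among these satisfies Item~\ref{it:dens}.
\end{proof}

\end{document}
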